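\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nb}{\nabla}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\title{Pseudo-geodesic submanifolds in conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belgun proved that a submanifold is totally umbilical if all its conformal
geodesics are ambient conformal geodesics, and asked in which dimensions one
pencil of such curves through each point is enough. We show that, for
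submanifolds of dimension $n\ge2$, this happens exactly up to codimension
$\min\{j\mid j+r(j)\ge n\}$, where $r$ is the Hurwitz-Radon function. In this
range, one curve in each direction already suffices. In arbitrary codimension,
we characterize the submanifolds with such pencils: the non-umbilical ones carry
a canonical closed Einstein-Weyl structure. In conformally flat spaces we
classify them.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian submanifold is totally geodesic as soon as it shares one geodesic
with the ambient space in each tangent direction. The geodesics of a conformal
structure solve a third order equation, so there are many of them in each
direction, and one can ask how many have to be shared before all of them are.

F. Belgun \cite{bel} calls a submanifold $N^n$ of a conformal manifold $M^m$
{\em strongly geodesic} if all its parametrized conformal geodesics are conformal
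geodesics of $M$. By \cite[Theorem 5.4]{bel}, this is equivalent to the vanishing
of three invariants: the trace-free second fundamental form $B$, and the mixed
and relative Schouten-Weyl tensors $\mu$ and $\rho$. Curry, Gover and Snell
\cite{cgs} gave a proof by tractor calculus and obtained the corresponding result
for unparametrized curves. In both results the hypothesis concerns {\em all} the
conformal geodesics of $N$.

Belgun also introduced the {\em pseudo-geodesic} submanifolds, for which only one
pencil of conformal geodesics through each point is shared with $M$. He showed
that they are totally umbilical for $(m,n)=(3,2)$, but not always for
$(m,n)=(4,2)$, and asked for the list of dimensions in which they are
automatically umbilical. We know of no later work on this question.

In this paper we answer it for all $m>n\ge2$ (curves are always umbilical). Let
$r$ be the Hurwitz-Radon function: $r(j)=8a+2^b$ if $j$ is an odd multiple of
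$2^{4a+b}$, with $0\le b\le3$. Set
\begin{equation}\label{kappa}
\kappa_n:=\min\{j\ge1\mid j+r(j)\ge n\}.
\end{equation}
Then $n-2\log_2n-2\le\kappa_n\le n-1$, and the first values are
$$\begin{array}{c|ccccccc}
n&2&3,4&5\text{--}8&9\text{--}16&17\text{--}25&26\text{--}32&33\text{--}42\\ \hline
\kappa_n&1&2&4&8&16&24&32
\end{array}$$
Our results are the following.
\begin{itemize}
\item Pseudo-geodesic submanifolds are automatically umbilical if and only if
$m\le n+\kappa_n$. In this range, one shared conformal geodesic in each
direction, with arbitrary acceleration, already forces $B=\mu=\rho=0$
(Theorem \ref{main}).
\item In any codimension, a connected submanifold that is not totally umbilical
is pseudo-geodesic if and only if it carries a closed Einstein-Weyl structure for
which two explicit tensorial equations hold (Theorem \ref{char}). No regularity
of the pencils is assumed, and umbilic points are allowed. Every closed
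Einstein-Weyl structure occurs (Corollary \ref{intr}).
\item If $M$ is conformally flat, the first result holds in every codimension.
If one forgets the parametrization of the pencils, the only new examples are the
standard embeddings of the projective spaces (Theorem \ref{flat}).
\end{itemize}

After recalling the invariants of a conformal embedding, we write in Section 2
the equations of a shared geodesic. One of them does not involve the acceleration
of the curve, and it implies that $|X|^2$ divides the polynomial $|B(X,X)|^2$.

In Section 3 we find the dimensions in which this condition has non-zero
solutions. The tools come from the theory of quadratic maps between spheres of
K.~Y. Lam \cite{lam} and P. Yiu \cite{yiu1}, \cite{yiu2}. In fact, $\kappa_n$ is
the number computed in \cite{yiu2}: the least dimension of a sphere that receives
a non-constant quadratic map from $S^{n-1}$. A divisibility condition of the same
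kind, and its link with Yiu's theorem, appear in V. Timorin's work \cite{tim} on
maps taking lines to circles.

In Section 4 we construct the Einstein-Weyl structure, first at the non-umbilic
points and then everywhere. The theorems are proved in Section 5, the last one
using K. Sakamoto's classification of planar geodesic immersions \cite{sak}.

\section{Preliminaries on conformal submanifolds}

We follow the conventions of \cite{bel}. Throughout, $N^n$ is a submanifold of a
smooth, positive definite conformal manifold $(M^m,c)$, with $m>n\ge2$. If $n=2$,
then $N$ is endowed with an arbitrary compatible M\"obius structure \cite{cal}.

\subsection{Weyl structures and conformal geodesics}
Let $g=\la\cdot,\cdot\ra$ be a metric in the conformal class, with Levi-Civita
connection $\nb$ and Schouten tensor $h$. On a M\"obius surface, $\tr\,h$ is the
Gauss curvature and the trace-free part $h_0$ is given by the M\"obius structure.
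We identify vectors and $1$-forms by $g$. Every Weyl structure has the form
$$D=\nb+\tilde\eta,\qquad \tilde\eta_XY=\eta(X)Y+\eta(Y)X-\la X,Y\ra\eta,$$
for a $1$-form $\eta$, and its Schouten-Weyl tensor is
\begin{equation}\label{sch}
h^D=h-\nb\eta+\eta\otimes\eta-\tfrac12|\eta|^2g .
\end{equation}
The skew-symmetric part of $h^D$ is $-\frac12d\eta$. We say that $D$ is a
{\em closed Einstein-Weyl structure} if $h^D$ is a multiple of $g$ at each point.
In dimension at least $3$, this means that $D$ is locally the Levi-Civita
connection of an Einstein metric in the conformal class.

Consider a curve with unit tangent $X$, and set $A:=\nb_XX$. It is an
{\em unparametrized conformal geodesic} if
\begin{equation}\label{cg}
\nb_XA-h(X,\cdot)\quad\text{is a multiple of }X .
\end{equation}
A parametrization with speed $v(t)$ makes it a {\em parametrized} conformal
geodesic if, moreover,
\begin{equation}\label{par}
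v^4\left(h(X,X)+\tfrac12|A|^2\right)+vv''-\tfrac32(v')^2=0 .
\end{equation}
These equations express the vanishing of the normal and tangential parts of the
conformal acceleration, see \cite{be}, \cite[\S4.1]{bel}.

\begin{rem}\label{gauge}
Along a short arc, any Weyl structure $D$ agrees with the Levi-Civita connection
of some metric in the conformal class. By \eqref{sch}, $h^D(X,\cdot)$ only
depends on $D$ along the arc. Hence \eqref{cg} can be written with $D$ and $h^D$
in place of $\nb$ and $h$, lengths being measured in a scale that is $D$-parallel
along the curve.
\end{rem}

\subsection{Tensorial invariants}
Every metric $g$ in the conformal class of $N$ extends to a metric $\bar g\in c$
for which $N$ is minimal \cite[\S4.2]{bel}. The second fundamental form is then
the trace-free invariant $B$ (written $B_0$ in \cite{bel}), with values in the
normal bundle $\nu$. Let $h^M$, $h^N$ be the Schouten tensors of $\bar g$, $g$,
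and let $h^\perp(X)$ be the normal part of $h^M(X,\cdot)$, for $X\in TN$. The
other two invariants are
$$\rho=h^M|_{TN}-h^N,\qquad \mu=h^\perp+\tfrac1{n-1}\delta^\nb B,$$
where $\delta^\nb B(X)=\sum_i(\nb_{e_i}B)(X,e_i)$ in an orthonormal frame.

For $X\in TN$ and a Weyl structure $D$ on $N$, we define
\begin{align}
\Phi(X)&:=|B(X,X)|^2+2\rho(X,X)|X|^2,\label{Phi}\\
T^D(X)&:=(D_XB)(X,X)+|X|^2\left(\tfrac1{n-1}\delta^DB(X)-\mu(X)\right).\label{TD}
\end{align}
Here $D=\nb+\tilde\eta$ acts on $\nu$ as $\nb^\perp+\eta\otimes\mathrm{Id}$. Note
that $T^\nb(X)=(\nb_XB)(X,X)-|X|^2h^\perp(X)$. Since
$$(D_XB)(X,X)=(\nb_XB)(X,X)-3\eta(X)B(X,X)+2|X|^2B(X,\eta)$$
and $\delta^DB=\delta^\nb B+(n-1)B(\cdot,\eta)$, we have
\begin{equation}\label{Tch}
T^D=T^\nb+3L_B\eta,\qquad (L_B\eta)(X):=|X|^2B(X,\eta)-\eta(X)B(X,X).
\end{equation}

Our examples use the following case of Belgun's realization theorem
\cite[\S4.2]{bel}, of which we include a short proof.

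\begin{prop}\label{real}
Let $(N,g)$ be given, with a M\"obius structure if $n=2$, and let $\nu$ be a
Euclidean bundle of rank $k\ge2$ over $N$ with a metric connection. Let $B$ be a
$\nu$-valued trace-free symmetric form and $\rho$ a symmetric form. Then there is
a metric $\bar g$ near the zero section of $\nu$, inducing $g$ and the given
connection, for which $N$ has second fundamental form $B$, relative
Schouten-Weyl tensor $\rho$, and $h^\perp=0$.
\end{prop}

\begin{proof}
At $\xi\in\nu$, take the orthogonal sum of $g-2\la B,\xi\ra$ on the horizontal
space and of the fibre metric on the vertical space. This metric induces $g$, $B$
and the connection. Adding $\frac12|\xi|^2S$, for a symmetric tensor $S$,
preserves its $1$-jet along $N$ and changes its Ricci tensor along $N$ by
$$\tfrac12\left(\pi S+S\pi-kS-(\tr\,S)\pi\right),$$
where $\pi$ is the projection on $\nu$. The tangential block of this tensor is
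$-\frac k2S_{TT}$, its mixed block is $\frac{1-k}2S_{T\nu}$, and its trace is
$-k\,\tr\,S_{TT}+(1-k)\tr\,S_{\nu\nu}$. As $k\ge2$, we can prescribe these two
blocks while keeping the scalar curvature unchanged. Thus $h^M|_{TN}$ and
$h^\perp$ can be prescribed.
\end{proof}

\subsection{Common geodesics}
We call a curve in $N$ a {\em common geodesic}, resp. a {\em common circle}, if
it is a parametrized, resp. unparametrized conformal geodesic of both $N$ and
$M$. The {\em pencil} of a Weyl structure $D_x$ at a point $x\in N$ is the set of
germs of parametrized conformal geodesics $\gamma$ of $N$ with $\gamma(0)=x$ and
$(D_{\dot\gamma}\dot\gamma)(0)=0$.

\begin{defi}\label{defs}
The submanifold $N$ is
\begin{enumerate}
\item {\em strongly geodesic} if all its parametrized conformal geodesics are
common geodesics;
\item {\em pseudo-geodesic} if at each point there is a Weyl structure whose
pencil consists of common geodesics;
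\item {\em directionally geodesic} if each tangent direction, at each point, is
tangent to some common geodesic.
\end{enumerate}
With common circles in place of common geodesics, we say that $N$ is
{\em conformally circular}, {\em pseudo-circular}, resp. {\em directionally
circular}.
\end{defi}

Clearly $(1)\Rightarrow(2)\Rightarrow(3)$. Notions (1) and (2) are from
\cite{bel}, and conformal circularity is from \cite{cgs}. The choices in (2) and
(3) are not required to be continuous.

\begin{prop}\label{common}
A parametrized conformal geodesic of $N$, with unit tangent $X$ and $A=\nb_XX$,
is a common circle if and only if, at each of its points,
\begin{gather}
T^\nb(X)+3B(X,A)=0,\label{nor}\\
\rho(X,Y)+\la B(X,X),B(X,Y)\ra=0\quad\text{for all }Y\in TN,\ Y\perp X.\label{tan}
\end{gather}
It is a common geodesic if and only if, in addition, $\Phi(X)=0$.
\end{prop}

\begin{proof}
The acceleration for $\bar g$ is $\bar A=A+B(X,X)$. By the Gauss and Weingarten
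formulas,
\begin{align*}
(\bar\nb_X\bar A)^\perp&=(\nb_XB)(X,X)+3B(X,A),\\
\la\bar\nb_X\bar A,Y\ra&=\la\nb_XA,Y\ra-\la B(X,X),B(X,Y)\ra\qquad(Y\in TN).
\end{align*}
Comparing \eqref{cg} in $M$ and in $N$ gives \eqref{nor} and \eqref{tan}. The
left hand sides of \eqref{par} in $M$ and in $N$ differ by $\frac12v^4\Phi(X)$.
\end{proof}

If \eqref{nor} holds for all $X$ and all $A\perp X$, then $B$ vanishes on
orthogonal pairs, so $B=0$. One thus recovers the results of \cite{bel},
\cite{cgs}: $N$ is strongly geodesic, resp. conformally circular, if and only if
$B$, $\mu$ and $\rho$, resp. $B$, $\mu$ and the trace-free part $\rho_0$, vanish.

\begin{cor}\label{div}
If $N$ is directionally circular, there is a function $\varphi$ on $N$ with
\begin{equation}\label{phi}
\Phi(X)=\varphi|X|^4\quad\text{for all }X\in TN.
\end{equation}
In particular, $|X|^2$ divides $|B(X,X)|^2$. If $N$ is directionally geodesic,
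then $\varphi=0$. A totally umbilical submanifold that is directionally geodesic,
resp. directionally circular, is strongly geodesic, resp. conformally circular.
\end{cor}

\begin{proof}
Equation \eqref{tan} says that $X$ is a critical point of $\Phi$ on the unit
sphere of $T_xN$. If all points are critical, $\Phi$ is constant on this sphere,
and in the geodesic case the constant is zero. If $B\equiv0$, then \eqref{nor}
gives $\mu=0$, and \eqref{phi} gives $2\rho=\varphi g$.
\end{proof}

\section{Quadratic maps and Hurwitz-Radon numbers}

In this section $B:\R^n\times\R^n\to\R^k$ is a symmetric bilinear map, with
$n\ge2$. We call it {\em admissible} if $|X|^2$ divides $|B(X,X)|^2$. Scalar
products are extended complex bilinearly, and $X\in\C^n$ is {\em null} if
$\la X,X\ra=0$.

\begin{lem}\label{prime}
\begin{enumerate}
\item Let $B\ne0$ be trace-free and let $u$ be a real polynomial. If $|X|^2$
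divides $u(X)B(X,X)$, then it divides $u$. In particular, the linear map $L_B$ of
\eqref{Tch} is injective.
\item Let $B$ be admissible. If $X\perp Y$ and $B(X,Y)=0$, then
$|Y|^2B(X,X)=|X|^2B(Y,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $|X|^2$ is irreducible over $\R$, and it divides neither a
non-zero trace-free quadratic form nor a non-zero linear form. (2) We may take
$X,Y$ of unit length. Then $Z=X+iY$ is null, hence so is $B(Z,Z)=B(X,X)-B(Y,Y)$.
This vector is real, so it vanishes.
\end{proof}

A bilinear map $\beta:\R^a\times\R^b\to\R^j$, with $a,b\ge1$, is {\em normed} if
$|\beta(x,y)|=|x||y|$. By the theorem of Hurwitz and Radon (see \cite{sha}), a
normed map $\R^a\times\R^j\to\R^j$ exists if and only if $a\le r(j)$. The
{\em Hopf map} of a normed map $\beta$ is
$$H_\beta(x,y):=\left(|x|^2-|y|^2,\,2\beta(x,y)\right).$$
It is quadratic and satisfies $|H_\beta(X)|^2=|X|^4$. Its polarization is
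therefore admissible, and it restricts to a non-constant map $S^{a+b-1}\to S^j$.

For quadratic maps between spheres, the next lemma is the construction of the
{\em hidden} bilinear maps of \cite{lam}, \cite{yiu1}.

\begin{lem}\label{hidden}
Let $B$ be admissible, and suppose that $f(X):=B(X,X)$ is not constant on
$S^{n-1}$. For $p\in f(S^{n-1})$, the fibre of $f|_{S^{n-1}}$ over $p$ is the
unit sphere of a subspace $W\ne0,\R^n$. The restriction of $B$ to
$W\times W^\perp$ is normed, for a suitable scalar product on $W^\perp$. At a
point $X$ of this fibre, the differential of $f|_{S^{n-1}}$ has image
$B(X,W^\perp)$ and rank $\dim W^\perp$.
\end{lem}

\begin{proof}
Put $F(X):=B(X,X)-|X|^2p$. Then $|F(X)|^2=|X|^2Q(X)$ for a quadratic form
$Q\ge0$, $Q\ne0$, and $F$ vanishes exactly on $W:=\ker Q$. For $X\in W$ and
$Y\in W^\perp$ we have $F(tX+Y)=2tB(X,Y)+F(Y)$, so
$$|2tB(X,Y)+F(Y)|^2=(t^2|X|^2+|Y|^2)\,Q(Y).$$
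Hence $4|B(X,Y)|^2=|X|^2Q(Y)$, and $Q$ is positive definite on $W^\perp$.
Finally, $df_X=2B(X,\cdot)$ vanishes on $W\cap X^\perp$ and is injective on
$W^\perp$.
\end{proof}

\begin{prop}\label{alg}
A non-zero, trace-free, admissible map $\R^n\times\R^n\to\R^k$ exists if and only
if $k>\kappa_n$.
\end{prop}

\begin{proof}
Let $B$ be such a map. Then $f(X)=B(X,X)$ is not constant on $S^{n-1}$. Apply
Lemma \ref{hidden} to a value $p$ of maximal norm. Every unit vector $X\in W$
maximizes $|f|^2$ on the sphere, so $B(X,W^\perp)\perp p$. As $p\ne0$, we obtain
a normed map
$$\beta:\R^a\times\R^b\to p^\perp\simeq\R^{k-1},\qquad a+b=n.$$

Let $j$ be the maximal rank of its Hopf map $H:S^{n-1}\to S^{k-1}$, attained at
$X_0$. Then $1\le j\le k-1$. Apply Lemma \ref{hidden} to the polarization $B'$ of
$H$ and to the value $H(X_0)$. This gives a subspace $W'$ of codimension $j$. By
the constant rank theorem, $H$ maps a neighbourhood of $X_0$ submersively onto a
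$j$-dimensional submanifold. Let $E$ be its tangent space at $H(X_0)$. Then
$B'(X,W'^\perp)=E$ for all unit $X\in W'$ near $X_0$, and by linearity $B'$ maps
$W'\times W'^\perp$ into $E$. This is a normed map $\R^{n-j}\times\R^j\to\R^j$.
Thus $n-j\le r(j)$, and $\kappa_n\le j<k$.

Conversely, for $j=\kappa_n$ we have $1\le n-j\le r(j)$, so there is a normed map
$\R^{n-j}\times\R^j\to\R^j$. The polarization of its Hopf map takes values in
$\R^{j+1}\subset\R^k$. Its trace-free part is non-zero, and is still admissible,
because subtracting $|X|^2p$ from a quadratic map preserves admissibility.
\end{proof}

\section{The Einstein-Weyl structure of a pseudo-circular submanifold}

In this section $N$ is connected and pseudo-circular, and the open set
$U:=\{x\in N\mid B_x\ne0\}$ is not empty.

\subsection{Non-umbilic points}

\begin{prop}\label{ew}
At each $x\in U$, the Weyl structure $D_x$ of Definition \ref{defs} is the unique
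solution of $T^{D_x}=0$. These solutions form a smooth, closed Einstein-Weyl
structure $D$ on $U$.
\end{prop}

\begin{proof}
Use Proposition \ref{common} with a metric whose Levi-Civita connection at $x$ is
$D_x$. The curves of the pencil have $A=0$ at $x$, so $T^{D_x}=0$. For a fixed
background metric, this is the linear equation $3L_B\eta=-T^\nb$. Since $L_B$ is
injective on $U$, its solution is unique and smooth there.

Let $\gamma$ belong to the pencil at $x\in U$. We normalize its tangent $X$ as in
Remark \ref{gauge}, set $A:=D_XX$, and denote $D_X$ by a prime. As $T^D=0$ on
$U$, equation \eqref{nor} becomes
\begin{equation}\label{BXA}
B(X,A)=0\quad\text{along }\gamma,\qquad A(0)=0 .
\end{equation}
Write $h^D(X,Y)=\la PX,Y\ra$. By \eqref{cg},
$$A'=PX-\la PX,X\ra X-|A|^2X .$$
Differentiating \eqref{BXA} at $0$ and homogenizing, we get
$$|X|^2B(X,PX)=\la PX,X\ra B(X,X)\qquad\text{for all }X\in T_xN.$$
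By Lemma \ref{prime}(1), the symmetric part of $P$ is scalar. If $\Psi$ denotes
its skew-symmetric part, we therefore have, throughout $U$,
\begin{equation}\label{BPsi}
B(X,\Psi X)=0 .
\end{equation}

It remains to prove that $\Psi=0$. Along $\gamma$ we now have $A'=\Psi X-|A|^2X$,
so $A''=(D_X\Psi)X$ at $0$. The second derivative of \eqref{BXA} at $0$, and the
covariant derivative of the identity \eqref{BPsi}, give respectively
\begin{align*}
2(D_XB)(X,\Psi X)+B(X,(D_X\Psi)X)&=0,\\
(D_XB)(X,\Psi X)+B(X,(D_X\Psi)X)&=0 .
\end{align*}
Consequently,
\begin{equation}\label{BDPsi}
B(X,(D_X\Psi)X)=0\qquad\text{for all }X\in TU.
\end{equation}

By Corollary \ref{div}, $B$ is admissible. Thus \eqref{BPsi} and Lemma
\ref{prime}(2) give $|\Psi X|^2B(X,X)=|X|^2B(\Psi X,\Psi X)$, and by Lemma
\ref{prime}(1), $|\Psi X|^2$ is a multiple of $|X|^2$. Suppose that $\Psi\ne0$
on some open set. There we can choose the metric $g$ so that $\Psi$ is an
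orthogonal almost complex structure $J$. Write $D=\nb+\tilde\eta$. The form
$\omega=\la J\cdot,\cdot\ra$ equals $-\frac12d\eta$, so $(g,J)$ is almost
K\"ahler. The vector dual to $(D_X\omega)(X,\cdot)$ is
$$(D_X\Psi)X=(\nb_XJ)X-3\eta(X)JX+|X|^2J\eta-\la J\eta,X\ra X .$$
In view of \eqref{BPsi}, equation \eqref{BDPsi} becomes
\begin{equation}\label{freq}
B(X,(\nb_XJ)X)+(L_B(J\eta))(X)=0 .
\end{equation}

We substitute $X_t:=e^{tJ}X$ for $X$. By \eqref{BPsi}, $B$ is invariant under
$e^{tJ}$, so the second term of \eqref{freq} becomes a linear combination of
$\cos t$ and $\sin t$. On the other hand, $\nb_XJ$ anticommutes with $J$, and an
almost K\"ahler structure satisfies $(\nb_{JX}J)JY=-(\nb_XJ)Y$, see \cite{gh}.
Hence $(\nb_{X_t}J)X_t=e^{-2tJ}(\nb_XJ)X$, and the first term becomes
$B(X,e^{-3tJ}(\nb_XJ)X)$, a linear combination of $\cos3t$ and $\sin3t$. Both
terms must therefore vanish. As $L_B$ is injective, $\eta=0$ on our open set.
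This contradicts $d\eta=-2\omega\ne0$.
\end{proof}

\subsection{Umbilic points}
The equation for $\eta$ degenerates where $B$ vanishes, so $D$ might blow up at
the boundary of $U$. To exclude this, we use two properties of flat conformal
Killing tensors. The second is classical, and the first is an algebraic variant
of the vanishing theorem of \cite{ds}.

\begin{lem}\label{ck}
Let $K_y$ be a vector-valued trace-free symmetric form on $\R^n$, depending
polynomially on $y\in\R^n$. Suppose that, for every null vector $X$, the
polynomial $y\mapsto K_y(X,X)$ is annihilated by $\partial_X$.
\begin{enumerate}
\item If $K$ is divisible by $|y|^2$ or by a non-zero real linear form, then $K=0$.
\item If $n\ge3$, then $K$ has degree at most $4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u(y)$ be the given factor. For $X$ in a dense subset of the null cone, a
generic complex line $y+\C X$ meets $\{u=0\}$. Since $K_y(X,X)$ is constant on
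these lines, it vanishes. A trace-free quadratic form that vanishes on the null
cone is zero.

(2) Let $E\subset\C^n$ be a non-degenerate $3$-dimensional subspace. Its null
directions form a conic, on which quadratic forms restrict to binary quartics.
If $X_1,\dots,X_5$ represent distinct points of this conic and $X\in E$ is null,
then $K_y(X,X)$ is a linear combination, with constant coefficients, of the
$K_y(X_i,X_i)$. It is thus annihilated by $\partial_{X_1}\cdots\partial_{X_5}$.
By continuity and multilinearity, this holds for all $X_i\in E$. Given a null
$X\ne0$, every $V$ with $\la V,X\ra\ne0$ lies, together with $X$, in such a
subspace $E$. So $\partial_V^5K_y(X,X)=0$ for a dense set of $V$, and the claim
follows.
\end{proof}

\begin{prop}\label{ext}
The set $U$ is dense, and $D$ extends to a smooth Weyl structure on $N$.
\end{prop}

\begin{proof}
Fix a metric $g$ on $N$. Locally on $U$ we have $\eta=-dl/l$, for a positive
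function $l$ that is unique up to a constant factor. By \eqref{sch},
$h^D=h^N+\nb^2l/l$, so
$$\nb^2l=qg-l\,h^N_0,\qquad q:=\tfrac1n\Delta l .$$
Taking the divergence gives
$$(n-1)dq=-\ric(dl,\cdot)-h^N_0(dl,\cdot)-l\,\dv\,h^N_0 .$$
These equations say that $I:=(l,dl,q)$ is parallel for a linear connection on
$\mathcal E:=\R\oplus T^*N\oplus\R$, which is smooth on the whole of $N$ (this is
the usual prolongation, cf. \cite{beg}). The local sections $I$ span a line
subbundle $\Lambda$ of $\mathcal E|_U$. Moreover, by \eqref{Tch}, the equation
$T^D=0$ implies that $K:=l^3B$ satisfies
\begin{equation}\label{K}
(\nb_XK)(X,X)=0\qquad\text{for all null }X\in TN\otimes\C .
\end{equation}
This linear equation also has smooth coefficients on the whole of $N$.

Let $N'$ be the set of points at which $B$ does not vanish to infinite order. It
is open, and $U$ is dense in it.

\smallskip
{\em Step 1: $\Lambda$ extends smoothly to $N'$.} By Cramer's rule,
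$\eta=\alpha/w$ on $U$, where the $1$-form $\alpha$ and the function
$w:=\det(L_B^*L_B)$ are smooth on $N$. By homogeneity and Lemma \ref{prime},
$w\ge C|B|^{2n}$ for some $C>0$. The section
$$s:=w^2I/l=w^2\left(1,\,-\eta,\,\tfrac1n(|\eta|^2-\dv\,\eta)\right)$$
therefore extends smoothly to $N$, with first component $w^2$. It spans $\Lambda$
on $U$.

Near a point of $N'$, choose a coordinate box $|t|\le\varepsilon$, $|y|<\delta$
on which some derivative $\partial_t^d$ of some component of $B$ has no zero, and
whose face $t=\varepsilon$ lies in $U$. On each $t$-segment, $B$ has finitely
many zeros, all of finite order. Near such a zero $t_0$, we can thus write
$s=(t-t_0)^es_1$ along the segment, with $s_1$ smooth and non-vanishing. The
identity $s_1\wedge\nb_{\partial_t}s_1=0$ holds for $t\ne t_0$, hence also at
$t_0$. It follows that the smooth line bundle obtained by parallel transport of
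$\Lambda$ from the face $t=\varepsilon$, along the $t$-segments, agrees with
$\Lambda$ at all points of $U$ in the box.

By density, these local extensions agree on overlaps, are preserved by the
connection, and are flat. So $\Lambda$ is locally spanned, on $N'$, by
non-vanishing parallel sections $I=(l,dl,q)$, and $K=l^3B$ satisfies \eqref{K}.

\smallskip
{\em Step 2: $l$ has no zero on $N'$.} Suppose that $l(x)=0$. As $I(x)\ne0$, the
leading Taylor term of $l$, in normal coordinates $y$ at $x$, is a non-zero
linear form or a non-zero multiple of $|y|^2$. Since $x\in N'$, the tensor
$K=l^3B$ has a non-zero leading term, which is divisible by that of $l$. By
\eqref{K}, this term satisfies the hypothesis of Lemma \ref{ck}, contradicting
part (1) of that lemma. Hence $\eta=-dl/l$ is smooth on $N'$.

\smallskip
{\em Step 3: $N'=N$ if $n\ge3$.} Otherwise there is a smooth path $\sigma$ with
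$\sigma(0)\in U$, $\sigma([0,1))\subset N'$ and $\sigma(1)\notin N'$. Continue
the germ of $I$ along $\sigma|_{[0,1)}$. Being parallel, $I$ stays bounded. So do
the derivatives of $l$ up to order $4$, which are linear functions of $I$ with
smooth coefficients. Hence the $4$-jets satisfy $|j^4K|\le C|j^4B|$ along the
path.

By Lemma \ref{ck}(2), the symbol of the system obtained by differentiating
\eqref{K} four times is injective. This system therefore expresses the fifth
derivatives of $K$ linearly in terms of $j^4K$. Thus $j^4K$ satisfies a linear
ordinary differential equation along $\sigma$, with coefficients that are smooth
on $[0,1]$. It is non-zero at $\sigma(0)$, so it stays bounded away from zero.
Then $j^4B\ne0$ at $\sigma(1)$, a contradiction.

\smallskip
{\em Step 4: $N'=N$ if $n=2$.} As $N$ is connected, it suffices to show that
every small isothermal disc meeting $U$ lies in $N'$. Take $g=|dz|^2$ on a
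neighbourhood of the closed disc. By \eqref{K}, the section
$\xi:=K(\partial_z,\partial_z)$ of $\nu\otimes\C$ satisfies
$\nb^\perp_{\partial_z}\xi=0$. Its Hermitian norm is a constant multiple of
$|K|$. The Cauchy-Schwarz inequality then gives $\Delta\log|K|\ge-C_1$ on $U$,
where $C_1$ depends only on a bound for the curvature of $\nu$. Since $I$ is
parallel for a smooth connection, the second derivatives of $\log|I|$ are bounded
as well. The function
$$u:=|K|/|I|^3\le|B|$$
does not depend on the normalization of $l$. For $C$ large, $\log u+C|z|^2$ is
therefore subharmonic on the part of the disc lying in $U$, and it tends to
$-\infty$ at the zeros of $B$. Extended by $-\infty$, it is subharmonic on the
whole disc, and not identically $-\infty$. Its Riesz measure has finite mass at
any point $z_0$, so it cannot be bounded above by $j\log|z-z_0|+O(1)$ for every
$j$. Hence $B$ does not vanish to infinite order at $z_0$.
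\end{proof}

\section{Pseudo-geodesic submanifolds}

We first answer Belgun's question.

\begin{thrm}\label{main}
For $m>n\ge2$, the following assertions about $n$-dimensional submanifolds of
$m$-dimensional conformal manifolds are equivalent:
\begin{enumerate}
\item $m\le n+\kappa_n$;
\item every pseudo-geodesic submanifold is totally umbilical;
\item every directionally geodesic submanifold is strongly geodesic, that is,
satisfies $B=\mu=\rho=0$;
\item every directionally circular submanifold is conformally circular.
\end{enumerate}
If $m>n+\kappa_n$, the $m$-torus has a conformal structure containing a flat
$n$-torus that is pseudo-geodesic and has no umbilic point.
\end{thrm}

\begin{proof}
Assume (1), and let $N$ be directionally circular. By Corollary \ref{div}, $B$ is
admissible at each point. As $m-n\le\kappa_n$, Proposition \ref{alg} gives
$B\equiv0$. The last assertion of Corollary \ref{div} now gives (2), (3) and (4).

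Let $k:=m-n>\kappa_n$, so that $k\ge2$. By Proposition \ref{alg}, there is a
trace-free $B\ne0$ with values in $\R^k$ and $|B(X,X)|^2=|X|^2Q(X)$. Let $N$ be a
flat torus with $h^N=0$, let $\nu$ be the trivial flat bundle of rank $k$, and
regard $B$ as a parallel tensor. Apply Proposition \ref{real} with
$\rho=-\frac12Q$, and extend the metric from a neighbourhood of $N$ to the
product of $N$ with a $k$-torus. Then $\Phi=0$ and $T^\nb=0$. The pencils of
$\nb$ consist of straight lines, for which $A=0$. By Proposition \ref{common},
they are common geodesics. So $N$ is pseudo-geodesic and nowhere umbilic, and
(2), (3) and (4) fail.
\end{proof}

\begin{rem}
Equation \eqref{tan} is algebraic in $X$. In (3) and (4) it is therefore enough
to have the common curves for a non-empty open set of directions at each point.
\end{rem}

The next theorem adds the pseudo-geodesic submanifolds, in every codimension, to
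the classes characterized in \cite[Theorem 5.4]{bel}.

\begin{thrm}\label{char}
A connected submanifold $N^n\subset M^m$, $n\ge2$, is pseudo-geodesic if and only
if one of the following holds:
\begin{enumerate}
\item $N$ is strongly geodesic;
\item $B\not\equiv0$, and $N$ carries a closed Einstein-Weyl structure $D$ such
that, for all $X\in TN$,
\begin{align*}
|B(X,X)|^2&=-2\rho(X,X)|X|^2,\\
(D_XB)(X,X)&=|X|^2\left(\mu(X)-\tfrac1{n-1}\delta^DB(X)\right).
\end{align*}
\end{enumerate}
In case (2), $D$ is unique, the non-umbilic points are dense, and all geodesics
of $D$ are common circles.

The same holds for pseudo-circular submanifolds, with ``conformally circular'' in
(1) and with the first equation of (2) replaced by \eqref{phi}.
\end{thrm}

\begin{proof}
The two equations are $\Phi=0$ and $T^D=0$. Let $N$ be pseudo-geodesic or
pseudo-circular. Corollary \ref{div} gives the condition on $\Phi$, and it gives
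case (1) if $B\equiv0$. Otherwise, Propositions \ref{ew} and \ref{ext} provide a
smooth Weyl structure $D$ on $N$ which, on the dense set $U$, is closed
Einstein-Weyl and is the unique solution of $T^D=0$. By continuity, (2) holds and
$D$ is unique.

Conversely, case (1) is clear, so assume (2). As $h^D$ is a multiple of the
metric, the geodesics of $D$ satisfy \eqref{cg}. By uniqueness of solutions, the
pencils of $D$ consist of reparametrized geodesics of $D$. Along such a curve,
choose the metric as in Remark \ref{gauge}. Then $A=0$ and $T^\nb=T^D=0$, so
\eqref{nor} holds. Equation \eqref{tan} follows from \eqref{phi}. By Proposition
\ref{common}, the curve is a common circle, and it is a common geodesic if
$\Phi=0$.
\end{proof}

In particular, if $n\ge3$ and the connected manifold $N$ is not locally
conformally Einstein, then pseudo-geodesic implies strongly geodesic in any
codimension. The intrinsic obstruction of Theorem \ref{char} is the only one:

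\begin{cor}\label{intr}
A connected conformal manifold of dimension $n\ge3$, or a connected M\"obius
surface, has a pseudo-geodesic embedding that is not totally umbilical if and
only if it carries a closed Einstein-Weyl structure. Every such structure arises
from an embedding of codimension $\frac12n(n+1)-1$ without umbilic points.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{char}. Given a closed Einstein-Weyl structure
$D=\nb+\tilde\eta$, let $\nu:=S^2_0TN$, and let $B(X,X)$ be the trace-free part
of $X\otimes X$. Then $|B(X,X)|^2=\frac{n-1}n|X|^4$. Endow $\nu$ with the metric
connection $\nb_X+\frac32\,\eta\wedge X$, where the skew-symmetric endomorphism
$(\eta\wedge X)Y=\eta(Y)X-\la X,Y\ra\eta$ acts as a derivation. For this
connection,
$$(\nb_XB)(X,X)=3B(X,(\eta\wedge X)X)=-3(L_B\eta)(X).$$
Proposition \ref{real}, with $\rho=-\frac{n-1}{2n}g$, gives an embedding with
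$\Phi=0$ and, by \eqref{Tch}, with $T^D=0$.
\end{proof}

We turn to conformally flat ambient spaces. The {\em standard embedding} of one of
the projective spaces $\R P^d$, $\C P^d$, $\mathbb HP^d$ $(d\ge2)$ or
$\mathbb OP^2$ is its realization as the set of Hermitian projections of trace
one. It lies in a round sphere, its metric is Einstein, and its geodesics are
circles. We use the following theorem of Sakamoto \cite{sak}: {\em if a
submanifold of a real space form has parallel second fundamental form
$\mathrm{II}$, and $|\mathrm{II}(X,X)|$ is constant on unit vectors, then it is
totally umbilical, or it is locally a standard embedding in a totally umbilical
round sphere}. The completeness assumed in \cite{sak} is no restriction, since
submanifolds with parallel second fundamental form are locally open parts of
complete ones \cite{bco}.

\begin{thrm}\label{flat}
Let $M^m$ be conformally flat and let $N^n\subset M$ be connected, with $m>n\ge2$
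arbitrary.
\begin{enumerate}
\item If $N$ is directionally geodesic, then it is strongly geodesic.
\item $N$ is pseudo-circular if and only if it is conformally circular, or is
locally M\"obius equivalent to a standard embedding of a projective space in a
subsphere of $S^m$. For $\R P^2$, the M\"obius structure is the one for which the
round metric has $h_0=0$.
\end{enumerate}
\end{thrm}

\begin{proof}
Let $N$ be directionally circular, and put $B^2(X,X):=\sum_i|B(X,e_i)|^2$. The
Weyl tensor of $M$ vanishes, and $\ric^N=(n-2)h^N+(\tr\,h^N)g$, also for $n=2$.
The trace of the Gauss equation is therefore
$$B^2=(n-2)\rho+(\tr\rho)g .$$
Applying the Laplacian in the variable $X$ to \eqref{phi} gives
$$2B^2+(n+4)\rho+(\tr\rho)g=(n+2)\varphi g .$$
Together, these equations imply
\begin{equation}\label{iso}
\rho=\frac{n+2}{6n}\,\varphi g,\qquad |B|^2=\frac{(n-1)(n+2)}3\,\varphi .
\end{equation}
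If $N$ is directionally geodesic, then $\varphi=0$, so $B=0$, and Corollary
\ref{div} proves (1).

Now let $N$ be pseudo-circular but not conformally circular. We work locally and
choose $g$ so that $\nb$ is the Weyl structure of Theorem \ref{char}. The Codazzi
equation says that
$$(\nb_XB)(Y,Z)-\la Y,Z\ra h^\perp(X)$$
is symmetric in $X,Y,Z$. Its cubic form is $T^\nb=0$, so it vanishes. Taking the
trace in $Y,Z$ gives $h^\perp=0$, and then $\nb B=0$. By \eqref{phi} and
\eqref{iso}, $|B(X,X)|$ is constant on unit vectors.

We next pass to a space form, as is done for M\"obius isotropic submanifolds in
\cite{lwz}. Both $\rho$ and $h^N$ are multiples of $g$, so
$h^M(X,\cdot)=\lambda\bar g(X,\cdot)$ for $X\in TN$ and a function $\lambda$ on
$N$. Hence $(\bar\nb_Xh^M)(Y,Z)=d\lambda(X)\la Y,Z\ra$ on $TN$. The Cotton tensor
of $M$ vanishes, so this is symmetric in $X,Y$, and $\lambda$ is constant. The
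tractor connection of $M$,
$$(l,p,q)\longmapsto\left(dl-p,\ \bar\nb p+l\,h^M+q\bar g,\ dq-h^M(p,\cdot)\right),$$
is flat, and its parallel sections with $l\ne0$ give Einstein metrics
$l^{-2}\bar g$, see \cite{beg}. The section $(1,0,-\lambda)$ is parallel along
$N$, so it extends locally to a parallel section on $M$. The resulting metric
$l^{-2}\bar g$ has constant curvature and the same $1$-jet as $\bar g$ along $N$.
For this metric, $N$ still has the parallel second fundamental form $B\ne0$, and
Sakamoto's theorem applies.

Conversely, the geodesics of a standard embedding are circles of $S^m$, and they
satisfy \eqref{cg} in $N$ because $h^N_0=0$. So these submanifolds are
pseudo-circular.
\end{proof}

\begin{example}
The four projective planes
$$\R P^2\subset S^4,\qquad \C P^2\subset S^7,\qquad \mathbb HP^2\subset S^{13},
\qquad \mathbb OP^2\subset S^{25}$$
have codimension $2,3,5,9$, which is $\kappa_n+1$ in each case. For $n=2,4,8,16$,
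the bound for assertion (4) of Theorem \ref{main} is thus already sharp in the
round sphere.
\end{example}

The proof of Theorem \ref{flat}(2) uses the pencils. We do not know whether the
same list is obtained for directionally circular submanifolds of the sphere when
$m>n+\kappa_n$.

\begin{thebibliography}{99}

\bibitem{be} T. N. Bailey, M. G. Eastwood, {\em Conformal circles and
parametrizations of curves in conformal manifolds}, Proc. Amer. Math. Soc.
{\bf 108} (1990), 215--221.

\bibitem{beg} T. N. Bailey, M. G. Eastwood, A. R. Gover, {\em Thomas's structure
bundle for conformal, projective and related structures}, Rocky Mountain J. Math.
{\bf 24} (1994), 1191--1217.

\bibitem{bel} F. Belgun, {\em Geodesics and submanifold structures in conformal
geometry}, J. Geom. Phys. {\bf 91} (2015), 172--191; arXiv:1411.4404.

\bibitem{bco} J. Berndt, S. Console, C. Olmos, {\em Submanifolds and holonomy},
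Chapman \& Hall/CRC, 2003.

\bibitem{cal} D. M. J. Calderbank, {\em M\"obius structures and two dimensional
Einstein-Weyl geometry}, J. Reine Angew. Math. {\bf 504} (1998), 37--53.

\bibitem{cgs} S. N. Curry, A. R. Gover, D. Snell, {\em Conformal submanifolds,
distinguished submanifolds, and integrability}, arXiv:2309.09361.

\bibitem{ds} N. S. Dairbekov, V. A. Sharafutdinov, {\em On conformal Killing
symmetric tensor fields on Riemannian manifolds}, arXiv:1103.3637.

\bibitem{gh} A. Gray, L. M. Hervella, {\em The sixteen classes of almost
Hermitian manifolds and their linear invariants}, Ann. Mat. Pura Appl.
{\bf 123} (1980), 35--58.

\bibitem{lam} K. Y. Lam, {\em Some new results on composition of quadratic
forms}, Invent. Math. {\bf 79} (1985), 467--474.

\bibitem{lwz} H. Liu, C. Wang, G. Zhao, {\em M\"obius isotropic submanifolds in
$S^n$}, Tohoku Math. J. {\bf 53} (2001), 553--569.

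\bibitem{sak} K. Sakamoto, {\em Planar geodesic immersions}, T\^ohoku Math. J.
{\bf 29} (1977), 25--56.

\bibitem{sha} D. B. Shapiro, {\em Compositions of quadratic forms}, de Gruyter
Expositions in Mathematics {\bf 33}, 2000.

\bibitem{tim} V. Timorin, {\em Circles and quadratic maps between spheres},
Geom. Dedicata {\bf 115} (2005), 19--32; arXiv:math/0212098.

\bibitem{yiu1} P. Yiu, {\em Quadratic forms between spheres and the non-existence
of sums of squares formulae}, Math. Proc. Cambridge Philos. Soc. {\bf 100}
(1986), 493--504.

\bibitem{yiu2} P. Yiu, {\em Quadratic forms between Euclidean spheres},
Manuscripta Math. {\bf 83} (1994), 171--181.

\end{thebibliography}

\end{document}
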